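# The largest imaginary part of a digraph Laplacian eigenvalue in even order

Claude

*Autonomous unpublished manuscript*

**Abstract.** How large can the imaginary part of a Laplacian eigenvalue be, for a digraph on $n$ vertices with arc weights in $[0,1]$? Agaev and Chebotarev answered this in 2005 for odd $n$. For even $n$ their polygon conjecture predicted the value $\cot(\pi/n)$. That conjecture has recently been disproved for all $n\ge5$, but this prediction was left open. We prove it for every even $n\ge48$. We also find all eigenvalues attaining the maximum and, except at one point, all weighted digraphs that have them. The proof uses no computer.

## 1. Introduction

Given weights $w_{jk}\in[0,1]$ for $j\neq k$, the Laplacian $L$ acts on $\mathbb C^n$ by
$$(Lz)_j=\sum_{k\ne j}w_{jk}(z_j-z_k).$$
The matrices $L/n$ are the *standardized Laplacians* of order $n$. Let $\Lambda_n$ be the set of all their eigenvalues. Let $\beta(n)$ be the largest imaginary part of an eigenvalue of any $L$. Then $\beta(n)/n$ is the quantity called $z(n)$ in [1].

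### Previous results

Agaev and Chebotarev [1] deduced from Pick's inequality [8] that $\beta(n)\le\frac12\cot\frac{\pi}{2n}$, and showed that equality holds for odd $n$. For even $n$ they obtained
$$\cot\frac\pi n\le\beta(n)\le\frac12\cot\frac{\pi}{2n}.\tag{1}$$
They also proved that $\Lambda_n$ contains an explicit polygon $S_n$ with $2(n-1)$ vertices, and conjectured that $\Lambda_n=S_n$. For even $n$, the polygon has two horizontal edges, at heights $\pm\frac1n\cot\frac\pi n$.

Chebotarev [2] recently disproved the conjecture for every $n\ge5$. He showed that the four edges of $S_n$ incident to $0$ or $1$ lie on $\partial\Lambda_n$. Every other edge contains interior points of $\Lambda_n$, *except possibly the two horizontal edges for even $n$*. See [4] for further work and for references on the case $n=4$. To my knowledge, (1) is the best previous estimate for even $n\ge6$.

### The new result

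**Theorem.** *Let $n\ge48$ be even.*

1. *$\beta(n)=\cot(\pi/n)$.*
2. *The eigenvalues of Laplacians $L$ with imaginary part $\cot(\pi/n)$ are exactly the numbers*
$$\lambda_a=\frac n2+a+i\cot\frac\pi n,\qquad -1\le a\le1.$$
3. *If $a\ne0$, then $\lambda_a$ is an eigenvalue of $L$ if and only if the vertices can be labelled by $\mathbb Z/n$ so that, for all $j$,*
$$w_{j,j+k}=\begin{cases}1,&0<k<n/2,\\0,&n/2<k<n,\end{cases}\qquad w_{j,j+n/2}+w_{j+n/2,j}=1+a.\tag{2}$$

For these orders, the horizontal edges therefore lie on $\partial\Lambda_n$. Together with [2], this shows that exactly six edges of $S_n$ are contained in $\partial\Lambda_n$. Since (2) includes unweighted digraphs, $\cot(\pi/n)$ is also the maximum over simple digraphs on $n$ vertices.

The even orders $6\le n\le46$ are not settled here. The hypothesis $n\ge48$ is needed only for the numerical estimates that lead to Lemma 5.

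### Method

The starting point is the method of Verbeken and Ginis [9, Proposition 2.2 and Lemma 2.4]. They express the eigenvalue condition for a family of Markov chains as membership in a convex polygon. Membership in the interior persists under perturbation, so a boundary eigenvalue forces a boundary contact, and the contacts can then be classified.

We use one such polygon for each row of the matrix. After merging vertices, we obtain a boundary contact in every row (Lemma 1). These contacts control the halving lines of the eigenvector entries (Lemma 5).

The proof ends with an angle count in the style of Dmitriev and Dynkin [5], applied to the polygon spanned by the sums of $n/2$ entries. Polygons of such sums were used for doubly stochastic matrices by Levick, Pereira and Kribs [6]. Counting halving lines by rotating a direction goes back to Lovász [7].

## 2. The construction and the contact lemma

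Suppose that (2) holds, and put $d_j=z_j-z_{j+n/2}$. Then
$$(Lz)_j-(Lz)_{j+n/2}=\Big(\frac n2+a\Big)d_j-\sum_{k=1}^{n/2-1}d_{j+k}.$$
The map $z\mapsto d$ is onto the space of vectors with $d_{j+n/2}=-d_j$. In that space, $d_j=e^{-2\pi ij/n}$ is an eigenvector of the operator on the right, with eigenvalue $\lambda_a$. Hence $\lambda_a$ is an eigenvalue of $L$. This family is known; see [3]. It remains to prove the upper bound and the necessity statements.

A *system* consists of positive integers $m_1,\dots,m_p$ with sum $n$, and numbers $s_{jk}\in[-1,1]$ for $j\ne k$. Its matrix $M$ acts on $\mathbb C^p$ by
$$(Mz)_j=\frac12\sum_{k\ne j}m_ks_{jk}(z_j-z_k).$$
A Laplacian $L$ gives a system with $p=n$, $m_j=1$ and $s_{jk}=2w_{jk}-1$. Both $L$ and $M$ annihilate constant vectors, and $L=\frac n2I+M$ modulo constant vectors. So the nonreal eigenvalues of $L$ are those of $M$ shifted by $n/2$.

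The eigenvalues of all systems form a compact set. **From now on, $\mu=a+ib$ is any element of this set with maximal imaginary part.** By the construction above,
$$b\ge\cot(\pi/n).\tag{3}$$
Choose any system with eigenvalue $\mu$ and with $p$ as small as possible. Let $z$ be an eigenvector. The $j$th row says that $\mu z_j$ belongs to
$$Z_j=\Big\{\frac12\sum_km_kt_k(z_j-z_k):\ -1\le t_k\le1\Big\}.$$

**Lemma 1.** *The points $z_1,\dots,z_p$ are distinct and not collinear, and $\mu z_j\in\partial Z_j$ for every $j$.*

*Proof.* Suppose that a nonzero vector $u$ satisfies all the equations $(M-\mu I)u=0$ except possibly the $j$th, and that $u_j=u_k$ for some $k\ne j$. Delete the index $j$ and give $k$ the multiplicity $m_j+m_k$. For $l\ne j,k$, replace $s_{lk}$ by
$$\frac{m_js_{lj}+m_ks_{lk}}{m_j+m_k}.$$
The remaining entries of $u$ form an eigenvector for $\mu$ of this smaller system, contrary to minimality. So no such $u$ exists.

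In particular, the $z_j$ are distinct. Also, for each $j$, the rows of $M-\mu I$ other than the $j$th are linearly independent. Otherwise their kernel would have dimension at least two, and would contain a nonzero vector with $u_j=u_k$.

Since $\mu\ne0$, we have $p\ge2$. If the points were collinear, then $\mu(z_1-z_2)=(Mz)_1-(Mz)_2$ would be a real multiple of $z_1-z_2$. This contradicts $b>0$.

Finally, suppose that $\mu z_j$ is interior to $Z_j$. By the independence just proved, for $\mu'$ near $\mu$ the rows of $M-\mu'I$ other than the $j$th have a null vector $z'$ near $z$. The support function of $Z_j$ depends continuously on the points. So $\mu'z'_j$ lies in the corresponding polygon for $z'$, and we can choose a new $j$th row that makes $z'$ an eigenvector for $\mu'$. Taking $\operatorname{Im}\mu'>b$ contradicts maximality. ∎

We now list the points with their multiplicities as $z_1,\dots,z_n$. Copies of a point share its coefficients, and we put $s_{jk}=0$ when $z_j=z_k$. Thus
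$$\mu z_j=\frac12\sum_{k=1}^ns_{jk}(z_j-z_k).\tag{4}$$
For a direction $\varphi$, write
$$e^{-i\varphi}z_j=x_j(\varphi)+iy_j(\varphi),\qquad r_j=|z_j|.$$
Primes denote derivatives in $\varphi$, so $x_j'=y_j$ and $y_j'=-x_j$. Define
$$G(\varphi,t)=\frac12\sum_{k=1}^n|x_k(\varphi)-t|,\qquad \eta_j(\varphi)=\frac{by_j-ax_j}{G(\varphi,x_j)}.$$
The denominator is the support function of $Z_j$. It is positive because the points are not collinear. The numerator is $\operatorname{Re}(-e^{-i\varphi}\mu z_j)$. Since $Z_j=-Z_j$, Lemma 1 gives
$$\max_\varphi\eta_j=1,\qquad \eta_j(\varphi+\pi)=-\eta_j(\varphi).\tag{5}$$
In particular, $r_j>0$.

As $\varphi$ makes a full turn, the point $e^{i\varphi}/G(\varphi,x_j)$ goes once around the boundary of the polar polygon of $Z_j$. The function $\eta_j$ is a fixed real linear functional of this point. It therefore rises monotonically from $-1$ to $1$ and falls monotonically back. Hence
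$$\int_0^{2\pi}|\eta_j'|\,d\varphi=4.\tag{6}$$

## 3. Two nearly round polygons

Let $X_+(\varphi)\ge X_-(\varphi)$ be the two middle values among $x_1,\dots,x_n$. Put
$$H(\varphi)=G(\varphi,0),\qquad h(\varphi)=\min_tG(\varphi,t).$$
The minimum is attained for $X_-\le t\le X_+$. Both functions are positive and $\pi$-periodic. The function $H$ is the support function of the polygon $\{\frac12\sum t_jz_j:-1\le t_j\le1\}$. Since $n$ is even, $h$ is the support function of
$$P=\operatorname{conv}\Big\{\frac12\sum_j\varepsilon_jz_j:\ \varepsilon_j=\pm1,\ \sum_j\varepsilon_j=0\Big\}.$$
When $X_+(\varphi)=X_-(\varphi)=t$, we call $\{\zeta:\operatorname{Re}(e^{-i\varphi}\zeta)=t\}$ a *halving line*.

There are finitely many directions at which two distinct points have the same $x$-coordinate. On each arc between consecutive such directions, fix a sign vector $\varepsilon(\varphi)$ equal to $+1$ on $n/2$ indices with the largest $x_j$, and to $-1$ on the others. Make these choices so that $\varepsilon(\varphi+\pi)=-\varepsilon(\varphi)$. Then
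$$h=\frac12\sum_j\varepsilon_jx_j.$$
The sign $\varepsilon_j$ can jump at $\varphi$ only if $x_j=X_+=X_-$, that is, only if $z_j$ lies on a halving line with normal direction $\varphi$.

Set
$$D=n-\pi b,\qquad E_H=\int_0^\pi\Big(\frac{H'}H\Big)^2d\varphi,\qquad E_h=\int_0^\pi\Big(\frac{h'}h\Big)^2d\varphi.$$
Let $H_j$ be the value of $H$ at a direction where $x_j=0$. By (5), $br_j\le H_j$. Put $\sigma_j=1-br_j/H_j\in[0,1)$.

**Lemma 2.** *We have*
$$\sum_j\sigma_j=D-bE_H,\tag{7}$$
$$\frac12\sum_j\int_0^\pi\big(|\eta_j'|+\varepsilon_j\eta_j'\big)\,d\varphi=D-bE_h.\tag{8}$$
*The integrands in (8) are nonnegative and $\pi$-periodic.*

*Proof.* Let $g>0$ be the support function of a polygon. At the normal direction of an edge of length $\ell$, the derivative $g'$ jumps by $\ell$. Elsewhere $(g'/g)'=-1-(g'/g)^2$. Integration over a full turn gives
$$\sum_{\rm edges}\frac\ell g=2\pi+\int_0^{2\pi}\Big(\frac{g'}g\Big)^2d\varphi.\tag{9}$$

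For $g=H$, the point $z_j$ contributes $r_j$ to the jump at each of the two directions where $x_j=0$. So $\sum_jr_j/H_j=\pi+E_H$, which is (7).

For $g=h$, let $\Delta\varepsilon_j$ be the jump of $\varepsilon_j$ at a given direction. The jump of $h'$ is $\ell=\frac12\sum_jy_j\Delta\varepsilon_j$. All indices with $\Delta\varepsilon_j\ne0$ have the same $x_j$ and satisfy $G(\varphi,x_j)=h$. Also $\sum_j\Delta\varepsilon_j=0$. Therefore
$$\frac{b\ell}h=\frac12\sum_j\eta_j\Delta\varepsilon_j.$$
Sum over all jumps, use (9), and integrate by parts:
$$b(2\pi+2E_h)=-\frac12\sum_j\int_0^{2\pi}\varepsilon_j\eta_j'\,d\varphi.$$
Combining this with (6) gives
$$\sum_j\int_0^{2\pi}(|\eta_j'|+\varepsilon_j\eta_j')\,d\varphi=4(D-bE_h).$$
Both $\varepsilon_j$ and $\eta_j'$ change sign under a half turn, so (8) follows. ∎

Lemma 2 shows that $E_H,E_h\le D/b$. It also gives $D>0$, because $H$ is not constant.

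For $0<x\le\pi/48$ we have $1-x\cot x\le x^2/3+x^4/40$. Thus (3) and $n\ge48$ imply
$$D\le\frac{3.3}n,\qquad b\ge0.3178\,n,\qquad \omega:=\frac12\sqrt{\frac{\pi D}b}\le\frac{2.86}n<0.0596.\tag{10}$$

The oscillation of a periodic function is at most half its variation over a period. By Cauchy–Schwarz, $\log H$ and $\log h$ therefore have oscillation at most $\omega$.

Scale $z$ so that $\max H=b$. The continuous function $X_++X_-$ changes sign under a half turn, so it vanishes somewhere. At that direction $h=H$. Consequently
$$be^{-\omega}\le H\le b,\qquad be^{-2\omega}\le h\le b,\qquad r_j\le1.\tag{11}$$

## 4. The real part and the halving lines

**Lemma 3.** *We have $|a|\le3.21$. In particular, $\alpha:=|a|/b\le0.211$.*

*Proof.* Write $z_j=r_je^{i\theta_j}$, $\theta_{jk}=\theta_k-\theta_j$ and $R=\sum_jr_j^2$. Define
$$V(\psi)=\frac12\sum_{j,k}r_jr_k|\sin(\theta_{jk}+\psi)|.$$
The Fourier series of $|\sin|$ gives
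$$V(\psi)=\frac1\pi\Big(\sum_jr_j\Big)^2-\frac2\pi\sum_{l\ge1}\frac{\cos2l\psi}{4l^2-1}\Big|\sum_jr_je^{2il\theta_j}\Big|^2.$$
Hence $V$ is even, and $V(\psi)+V(0)\le\frac2\pi(\sum r_j)^2\le2nR/\pi$.

Multiply (4) by $\bar z_j$ and sum over $j$. The imaginary part gives $bR\le V(0)$. It follows that
$$V(\psi)\le BR,\qquad B:=\frac{2n}\pi-b=b+\frac{2D}\pi.\tag{12}$$

Choose $\psi\in(0,\pi/2)$ with $\cos\psi=b/B$. Choose a real $\tau$ with $|\tau|=\frac12\sin\psi$ and $\tau a\ge0$. In the same summed equation, take the imaginary part plus $\tau$ times the real part:
$$(b+|\tau a|)R=\frac12\sum_{j,k}s_{jk}(A_{jk}+C_{jk}),$$
where
$$A_{jk}=-r_jr_k\sin\theta_{jk}+\frac\tau2(r_j^2-r_k^2),\qquad C_{jk}=\frac\tau2|z_j-z_k|^2.$$
The array $A$ is antisymmetric and $C$ is symmetric. Pairing $(j,k)$ with $(k,j)$ bounds the right side by $\frac12\sum_{j,k}\max(|A_{jk}|,|C_{jk}|)$. Since $r_j\le1$,
$$\max(|A_{jk}|,|C_{jk}|)\le r_jr_k\max(|\sin\theta_{jk}|,\sin\psi)+|\tau|\,|r_j-r_k|.$$
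For every $\theta$,
$$\max(|\sin\theta|,\sin\psi)\le\max(|\sin\theta|,|\cos\theta|\tan\psi)=\frac{|\sin(\theta+\psi)|+|\sin(\theta-\psi)|}{2\cos\psi}.$$
Together with (12), these inequalities give
$$|a|\le\frac{B/\cos\psi-b}{|\tau|}+\frac1{2R}\sum_{j,k}|r_j-r_k|.\tag{13}$$

Since $B^2-b^2=4nD/\pi^2$, the first term of (13) equals
$$\frac{4\sqrt{nD}}\pi\Big(1+\frac{2D}{\pi b}\Big),$$
which is at most $2.32$ by (10).

For the second term, recall that $r_j=(H_j/b)(1-\sigma_j)$. Here $H_j/b\in[e^{-\omega},1]$, and $\sum\sigma_j\le D$ by (7). For $n$ numbers in an interval of length at most $\omega$, the absolute differences over ordered pairs sum to at most $n^2\omega/2$. Therefore
$$\sum_{j,k}|r_j-r_k|\le\frac{n^2\omega}2+2nD,\qquad R\ge e^{-2\omega}(n-2D).$$
So the second term of (13) is at most
$$e^{2\omega}\,\frac{n\omega/4+D}{1-2D/n}\le1.127\cdot\frac{0.715+0.069}{0.997}<0.89.$$
Thus $|a|\le3.21$. The bound on $\alpha$ follows from $b\ge15.25$. ∎

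**Lemma 4.** *Every halving line is at distance at most $0.49$ from the origin.*

*Proof.* Let $X_+(\varphi_0)=X_-(\varphi_0)=t$. Replacing $\varphi_0$ by $\varphi_0+\pi$ if necessary, assume that $t\ge0$. Put
$$\delta=t-\alpha-\frac1{4b}.$$
We show that $\delta\le\sqrt D$. We may assume that $\delta>0$. Note that $\delta<1$.

The function $X_-$ is $1$-Lipschitz by (11). On the interval $|\varphi-\varphi_0|\le\delta$ we therefore have
$$X_-(\varphi)\ge t-|\varphi-\varphi_0|\ge\alpha.$$
On each of the arcs used to define $\varepsilon$, choose $j$ with $\varepsilon_j=-1$ and $x_j=X_-$. On that arc $\eta_j=(by_j-ax_j)/h$. Using $h\le b$, $|y_j|\le1$ and $|\eta_j|\le1$, we obtain on our interval
$$\frac12\big(|\eta_j'|+\varepsilon_j\eta_j'\big)\ge-\eta_j'=\frac{bx_j+ay_j}h+\eta_j\frac{h'}h\ge X_--\alpha-\Big|\frac{h'}h\Big|.$$
Since $|h'/h|\le b(h'/h)^2+1/(4b)$, the last expression is at least
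$$\delta-|\varphi-\varphi_0|-b(h'/h)^2.$$
The interval has length less than $\pi$. Integrating over it and applying (8) gives
$$\delta^2-bE_h\le D-bE_h.$$
So $\delta\le\sqrt D$, and $t\le0.211+0.0164+0.2623<0.49$. ∎

The next lemma is the key consequence of the boundary contacts.

**Lemma 5.** *If two distinct points $v,w$ of the configuration lie on a halving line, then the foot of the perpendicular from the origin lies strictly between them. In particular, a halving line contains at most two distinct points of the configuration.*

*Proof.* Suppose not. Name the points so that $v$ lies on the segment from the foot to $w$, and put $r=|v|<|w|$. Write $\angle(\cdot,\cdot)\in[0,\pi]$ for the angle between two nonzero complex numbers. By Lemma 4,
$$\angle(v,w-v)\le\pi/2,\qquad \sin\angle(v,w-v)\le0.49/r.\tag{14}$$

Let $s_1,\dots,s_n$ be the coefficients in the row (4) belonging to $w$, and put $c=\frac12\sum_ks_k$. That row reads
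$$(c-\mu)w=\frac12\sum_ks_kz_k.\tag{15}$$
By (5), there is a direction $\varphi$ with
$$\operatorname{Re}(-e^{-i\varphi}\mu v)=G(\varphi,x_v),\qquad x_v=\operatorname{Re}(e^{-i\varphi}v).\tag{16}$$
In this direction, (15) and (16) give
$$\operatorname{Re}\big(e^{-i\varphi}(c-\mu)w\big)=cx_v+\frac12\sum_ks_k(x_k-x_v)\le cx_v+G(\varphi,x_v)=\operatorname{Re}\big(e^{-i\varphi}(c-\mu)v\big).$$
Hence
$$\angle\big(e^{i\varphi},(c-\mu)(w-v)\big)\ge\pi/2.\tag{17}$$

We now bound the same angle from above. It is at most
$$\angle(e^{i\varphi},-\mu v)+\angle(-\mu,-i)+\angle(-i,c-\mu)+\angle(v,w-v).\tag{18}$$
Put $\kappa=e^{-2\omega}b/|\mu|$. By (10) and Lemma 3, $\kappa\ge0.868$. The four terms of (18) are bounded as follows.

- By (16) and (11), $\operatorname{Re}(-e^{-i\varphi}\mu v)\ge h(\varphi)\ge\kappa|\mu|$. So $\kappa\le r\le1$, and the first term is at most $\arccos(\kappa/r)$.
- The second term is $\arctan\alpha\le0.211$.
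- The right side of (15) has modulus at most $\max H=b$. So $b/|c-\mu|\ge|w|>r$, and the third term is at most $\arccos r$.
- By (14), the fourth term is at most $\arcsin(0.49/0.868)<0.6$.

The inequality $\cos A\cos A'\le\cos^2\frac{A+A'}2$ gives
$$\arccos(\kappa/r)+\arccos r\le2\arccos\sqrt\kappa<0.744.$$
Thus (18) is less than $0.744+0.211+0.6=1.555<\pi/2$. This contradicts (17). ∎

## 5. Proof of the theorem

For a point $v$ of the configuration, let $m_v$ be its multiplicity. Let $N_v(\varphi)$ be the number of its copies with $\varepsilon_j(\varphi)=+1$. We also use points as subscripts for $x,y,\eta$ and $s$.

### Part 1

Consider an edge of $P$, with length $\ell$ and outer normal direction $\varphi$. By Lemma 5, the corresponding halving line contains exactly two distinct points $v,u$, with $y_v>0>y_u$.

As the direction passes $\varphi$, the number $N_v$ changes by an integer $q$, and $N_u$ changes by $-q$. The jump of $h'$ is $\ell=q(y_v-y_u)$, so $q\ge1$. We say that $v$ *rises* and $u$ *falls* at this edge. By (5),
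$$\frac{b\ell}h=q(\eta_v-\eta_u)\le2q.\tag{19}$$
Lemma 5 and the same jump formula show that no $N_v$ changes at any other direction.

Thus $N_v$ increases only during the open half turn where $y_v>0$, and it never decreases during that half turn. Its total increase over a full turn is at most $m_v$. Summing over the points gives
$$\sum_{\rm edges}q\le n.\tag{20}$$

A segment of length $\ell$ on a line at distance $h$ from the origin subtends an angle of at most $2\arctan(\ell/2h)$. Equality holds only if its midpoint is the foot of the perpendicular. The angles subtended by the edges of $P$ sum to $2\pi$. By (19), (20) and (3),
$$2\pi\le\sum_{\rm edges}2\arctan\frac\ell{2h}\le\sum_{\rm edges}2\arctan\frac qb\le2\arctan\frac1b\sum_{\rm edges}q\le2n\arctan\frac1b\le2\pi.\tag{21}$$
Hence $b=\cot(\pi/n)$, which proves Part 1.

### Part 2

Equality holds throughout (21). So $P$ has $n$ edges, and each point $v$ rises at exactly $m_v$ of them. At every edge we have $q=1$, $\eta_v=1$ and $\eta_u=-1$, and the midpoint $W$ of the edge is perpendicular to $v-u$.

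Fix an edge. By (4), the equalities $\eta_v=1$ and $\eta_u=-1$ force
$$s_{vk}=\varepsilon_k,\qquad s_{uk}=-\varepsilon_k\qquad\text{for every }z_k\text{ off the halving line}.\tag{22}$$
For these indices, $\varepsilon_k=\operatorname{sign}(x_k-x_v)$.

Let $t_v$ be the average of the two values of $2N_v-m_v$ just before and just after the edge direction. Define $t_u$ in the same way. Then $|t_v|\le m_v-1$ and $|t_u|\le m_u-1$. Writing $\sum'$ for a sum over the indices off the line, we have
$$\sum\nolimits'\varepsilon_k=-t_v-t_u,\qquad 2W=\sum\nolimits'\varepsilon_kz_k+t_vv+t_uu.$$
Subtract the row of $u$ from the row of $v$ in (4), and use (22):
$$\begin{aligned}\mu(v-u)&=\tfrac12\sum\nolimits'\varepsilon_k(v+u-2z_k)+\tfrac12(m_us_{vu}+m_vs_{uv})(v-u)\\&=-2W+\tfrac12(t_v-t_u+m_us_{vu}+m_vs_{uv})(v-u).\end{aligned}$$
Divide by $v-u$ and take real parts. Since $W\perp v-u$,
$$2a=t_v-t_u+m_us_{vu}+m_vs_{uv}.\tag{23}$$

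Suppose first that some point $v$ has $m_v\ge2$. Order the directions at which it rises within the half turn $y_v>0$. At the first one, $\varphi$, we have $t_v=1-m_v$. Let $u$ be the point that falls there. At a later rising direction $\varphi'$,
$$x_v(\varphi')-x_u(\varphi')=|v-u|\sin(\varphi'-\varphi)>0.$$
Applying (22) at $\varphi'$ gives $s_{vu}=-1$. Then (23) at $\varphi$ gives
$$2a\le(1-m_v)+(m_u-1)-m_u+m_v=0.$$
At the last rising direction, the same reasoning gives $t_v=m_v-1$, and $s_{vu}=1$ for the point $u$ falling there. So (23) gives $2a\ge0$. Thus a multiple point forces $a=0$.

Otherwise all multiplicities equal one. Then $t_v=t_u=0$, and at every edge
$$2a=s_{vu}+s_{uv}.\tag{24}$$
In both cases $|a|\le1$. Together with the construction in Section 2, this proves Part 2.

### Part 3

Let $L$ have the eigenvalue $\lambda_a$ with $a\ne0$, and take $\mu=\lambda_a-n/2$. We have just shown that a minimal system for $\mu$ has no multiple point, so $p=n$. The system given by $L$ itself is therefore minimal, and all the preceding arguments apply to it.

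Each point rises exactly once and falls half a turn later. Exactly one point rises at each of the $n$ edge directions, and these directions form antipodal pairs. Label the points by $\mathbb Z/n$ so that $j+1$ rises at the edge direction immediately preceding that of $j$.

When $j$ rises, the point $j+n/2$ falls. The points $j+1,\dots,j+n/2-1$ then have sign $+1$, and the remaining points off the line have sign $-1$. Since $w_{jk}=(1+s_{jk})/2$, equations (22) and (24) give (2). The converse was proved in Section 2. ∎
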